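\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem*{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\su}{\mathsf{u}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{A Khintchine type theorem for algebraic numbers\\ with cyclic Galois group}}
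\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how well almost every real number is approximated by algebraic numbers whose Galois group is cyclic of a given odd prime order $p$. For decreasing $\psi$, the inequality $|\xi-\alpha|<\psi(H(\alpha))$ has infinitely many such solutions for almost all or almost no $\xi$ according as a series diverges or converges. The series is $\sum H\psi(H)$ if $p\geq 5$, and $\sum H\psi(H)\log H$ if $p=3$. Both statements come from a zero--full law for Hausdorff measures, which also gives the dimension of the sets of well approximable points.
\end{abstract}

\section{Introduction}

The metric theory of approximation by algebraic numbers begins with the rationals. Write $H(\alpha)$ for the largest absolute value of a coefficient of the minimal polynomial of $\alpha$ over $\Z$, and let $\psi:\N\to\R^+$ be decreasing. By Khintchine's theorem \cite{Kh}, the inequality
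\begin{equation}\label{main ineq}
|\xi-\alpha|<\psi(H(\alpha))
\end{equation}
has infinitely many rational solutions for almost all or almost no $\xi\in\R$, according as $\sum H\psi(H)$ diverges or converges. Beresnevich \cite{Be} proved the corresponding law for $\alpha$ of degree $n$, with the series $\sum H^n\psi(H)$. The dimension theory is due to Baker and Schmidt \cite{BS}, and Bugeaud \cite{Bu} treated algebraic integers.

However, almost all integer polynomials of degree $n$ have Galois group $S_n$, so these theorems give no approximations with a smaller group. It is natural to ask for the law that governs (\ref{main ineq}) when the Galois group of $\alpha$ is a prescribed transitive group $G\neq S_n$. We know of no such $G$ for which this law has been found. The question has two sides. For convergence one must count the numbers with group $G$ without losing even a logarithm. For divergence one must show that they are spread out on the scale of their mean spacing.

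Counting polynomials by Galois group is an active subject. Bhargava \cite{Bh} proved van der Waerden's conjecture. He also showed that $O(H^2)$ monic polynomials of prime degree $p$ and height at most $H$ have group $C_p$, improving on Lemke Oliver and Thorne \cite{LOT}. Monic cyclic cubics are counted in \cite{CD,Xi,BOD}, and Ben-Porath \cite{BP} has the bound $O(H^7)$ for monic polynomials with any primitive group other than $A_n$ and $S_n$. These results concern monic polynomials, and they do not address the spacing of the roots.

In this paper we settle both sides of the question for the cyclic groups of odd prime order. For an odd prime $p$ let
$$\cC_p=\{\alpha\in\overline{\Q}:\Q(\alpha)/\Q\text{ is Galois of degree }p\}.$$
These numbers are real, and they are exactly the numbers of degree $p$ that lie in cyclotomic fields. Put
$$W_p(\psi)=\{\xi\in\R:\text{(\ref{main ineq}) holds for infinitely many }\alpha\in\cC_p\},\qquad
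\delta_p=\begin{cases}1&\text{if }p=3,\\0&\text{if }p\geq5.\end{cases}$$

\begin{theorem}\label{khintchine}
Let $p$ be an odd prime and let $\psi:\N\to\R^+$ be decreasing. Then $W_p(\psi)$ has full or zero Lebesgue measure according as
$$\sum_{H=1}^\infty H(\log H)^{\delta_p}\psi(H)$$
diverges or converges.
\end{theorem}

Thus for $p\geq5$ all the cyclic fields of degree $p$ taken together approximate a typical real number no better than $\Q$ does. The cubic case is different. For almost every $\xi$ there are infinitely many $\alpha\in\cC_3$ with
$$|\xi-\alpha|<H(\alpha)^{-2}\bigl(\log 2H(\alpha)\bigr)^{-2}.$$
Yet only finitely many of them lie in any one field, since a fixed cubic field has only $O(X^2)$ elements of height at most $X$ in a bounded interval. Every quadratic field is Galois, so the remaining prime $p=2$ is covered by \cite{Be}.

Theorem \ref{khintchine} is the case $s=1$ of a Jarn\'ik type theorem for the Hausdorff measures $\cH^s$.

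\begin{theorem}\label{jarnik}
Let $p$ be an odd prime, let $\psi:\N\to\R^+$ be decreasing and let $0<s\leq1$. For every interval $I$ of positive length,
$$\cH^s(W_p(\psi)\cap I)=\begin{cases}0&\text{if }\ \sum_{H}H(\log H)^{\delta_p}\psi(H)^s<\infty,\\[1mm]
\cH^s(I)&\text{if }\ \sum_{H}H(\log H)^{\delta_p}\psi(H)^s=\infty.\end{cases}$$
\end{theorem}

Taking $\psi$ to be a power gives the analogue of the theorem of Baker and Schmidt.

\begin{corollary}
If $\tau\geq2$ and $\psi(H)=H^{-\tau}$, then $\dim W_p(\psi)=2/\tau$ for every odd prime $p$.
\end{corollary}

The hardest part of the proof is the divergence case for $p=3$. Cyclic cubics fall into pencils indexed by the points $z\in\Q(\sqrt{-3})$, and the roots in one pencil form a distorted Farey sequence. The logarithm arises from summing over $z$. To exploit it we must show that polynomially many of these sequences are pairwise independent below their own spacing. We deduce this from the effective equidistribution theorem of Lindenstrauss, Mohammadi and Wang \cite{LMW}. Composite degrees and non-cyclic groups are not treated here.

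\section{Indexing of cyclic numbers}\label{index}

Implied constants may depend on $p$. We sort the elements of $\cC_p$ by field and denominator, and for $p=3$ also by Hessian.

Let $K\subset\R$ be a cyclic field of degree $p$, and let $\sigma$ generate its Galois group. For $x\in K$ and $i\in\Z/p\Z$ write $x_i=\sigma^ix$, and embed $K$ in $\R^p$ by $x\mapsto(x_i)$. If $f$ is the conductor of $K$, then the discriminant is $f^{p-1}$. The primes dividing $f$ are totally ramified, and their product $f_0$ is at least $f/p$. Let $\fr$ be the product of the prime ideals above them. Since $\sigma\fr=\fr$,
\begin{equation}\label{trace}
\Tr(\fr)\subseteq\fr\cap\Z=f_0\Z.
\end{equation}

\begin{lemma}\label{bracket}
Let $\fa$ be a fractional ideal of $K$ and let $u,v\in\fa$. Then
$$[i,j]:=u_iv_j-u_jv_i\in\fr\,(\sigma^i\fa)(\sigma^j\fa).$$
\end{lemma}

\begin{proof}
Only the primes $\fq\mid\fr$ need attention. Write $u=\pi u'$ and $v=\pi v'$, where $\pi$ has the same order at $\fq$ as $\fa$. Then $[i,j]=\pi_i\pi_j(u'_iv'_j-u'_jv'_i)$. The last factor vanishes modulo $\fq$, because $\sigma$ fixes $\fq$ and acts trivially on its residue field.
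\end{proof}

Let $\alpha\in K\setminus\Q$, and let $a>0$ be the leading coefficient of its minimal polynomial. By Gauss's lemma $\cO_K+\alpha\cO_K$ is the inverse of an integral ideal of norm $a$. The Mahler measure $M(\alpha)=a\prod_i\max(1,|\alpha_i|)$ satisfies $M(\alpha)\asymp H(\alpha)$.

\begin{definition}
Let $X\geq2$. A \emph{cell} is a triple $(K,\fa,B)$, where $K$ is cyclic of degree $p$, the ideal $\fa^{-1}$ is integral of norm $a\leq X$, and $B=\prod_i[-T_i,T_i]$ with $T_i\in\{1,2,4,\dots\}$ and
$$2^{p-1}X<a\prod_iT_i\leq2^pX.$$
The cell \emph{contains} $\alpha\in\cC_p$ if $\alpha\in\fa\cap B$.
\end{definition}

Every $\alpha\in\cC_p$ with $M(\alpha)\leq X$ is contained in a cell. Indeed, take $\fa=\cO_K+\alpha\cO_K$, round each $\max(1,|\alpha_i|)$ up to a power of two, and double $T_0$ as often as necessary. For given $K$ and $\fa$ the number of boxes $B$ is
\begin{equation}\label{boxes}
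\ll\bigl(\log(2X/a)\bigr)^{p-1}\ll(X/a)^{1/2}.
\end{equation}

We turn to the second indexing, which rests on the classical theory of the Hessian of a binary cubic; compare \cite{BSh}. For $z\in\Q(\sqrt{-3})$ with $\im z>0$, consider the real plane of polynomials
$$\Pi_z=\{\lambda(x-z)^3+\bar\lambda(x-\bar z)^3:\lambda\in\C\}.$$
We measure lengths and areas in $\Pi_z$ by means of the coefficients.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item[\textup{(i)}] There are $\ll R^2$ points $z$ with $H(z)\leq R$.
\item[\textup{(ii)}] The set $\Pi_z\cap\Z[x]$ is a lattice in $\Pi_z$ of covolume $\asymp H(z)^2$.
\item[\textup{(iii)}] The discriminant of every cubic in $\Pi_z\cap\Z[x]$ is a non-zero square.
\item[\textup{(iv)}] Let $\alpha\in\cC_3$, and let $z(\alpha)$ be the root in the upper half-plane of $\sum_i(\alpha_{i+1}-\alpha_{i+2})^2(x-\alpha_i)^2$. Then $z(\alpha)\in\Q(\sqrt{-3})$, and the minimal polynomial of $\alpha$ lies in $\Pi_{z(\alpha)}$.
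\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\mu/\nu$ with coprime Eisenstein integers $\mu,\nu$. The minimal polynomial of $z$ is $(\nu x-\mu)(\bar\nu x-\bar\mu)=q_2x^2+q_1x+q_0$. Hence $H(z)\asymp\max(|\mu|,|\nu|)^2$, which gives (i).

A real polynomial $\sum_{j\leq3}b_jx^j$ lies in $\Pi_z$ if and only if $(b_3,-b_2/3,b_1/3,-b_0)$ is orthogonal to $(q_0,q_1,q_2,0)$ and $(0,q_0,q_1,q_2)$. The $2\times2$ minors of these two vectors include $q_0^2$, $q_2^2$ and $q_1^2-q_0q_2$. So the minors are coprime and the largest is $\asymp H(z)^2$. This proves (ii).

If $\lambda(x-z)^3+\bar\lambda(x-\bar z)^3$ has rational coefficients, then $\lambda\in\Q(\sqrt{-3})$. Put $\im z=t\sqrt3$ with $t\in\Q$. The discriminant equals $-27|\lambda|^4(z-\bar z)^6=(216t^3|\lambda|^2)^2$, which proves (iii).

The quadratic in (iv) is proportional to the Hessian of the minimal polynomial $P$ of $\alpha$. The Hessian has discriminant $-3\operatorname{disc}P$, and $\operatorname{disc}P$ is a non-zero square. Finally, a cubic with distinct roots is a linear combination of the cubes of the two linear factors of its Hessian.
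\end{proof}

\section{Counting problem}

The convergence case needs an upper bound for the number of $\alpha\in\cC_p$ of bounded height. We count the cells first and then the points in a cell. Counting field by field with successive minima is a familiar method; see \cite{LOT} and \cite[Lemma 4.9]{OD}. Let $n_K(a)$ be the number of integral ideals of $K$ of norm $a$.

\begin{lemma}\label{ideals}
For $Y,Z\geq2$ we have
$$\sum_{K:\,f\leq Z}\ \sum_{a\leq Y}n_K(a)\ll YZ,$$
where $K$ runs over the cyclic fields of degree $p$. Consequently there are $\ll XZ$ cells with $f\leq Z$.
\end{lemma}

\begin{proof}
We first show that there is $c=c(p)$ such that, for squarefree $m$,
\begin{equation}\label{fixed m}
\sum_{K:\,f\leq Z}n_K(m)\ll Z+Z^{3/4}m^{c}.
\end{equation}
Let $\chi$ run over the primitive Dirichlet characters of order dividing $p$, and let $f_\chi$ be the conductor. If $\chi\neq1$ is attached to $K$, then
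$$n_K(m)=\prod_{q\mid m}\bigl(1+\chi(q)+\dots+\chi(q)^{p-1}\bigr)=\sum_{b\mid m^{p-1}}\chi(b).$$
The product is non-negative for every $\chi$. So the left side of (\ref{fixed m}) is $\ll\sum_{b\mid m^{p-1}}|S_b|$, where $S_b=\sum_\chi\chi(b)e^{-f_\chi/Z}$.

Apart from a factor $1+O(p^{-2\re w})$ at $p$, the Dirichlet series $\sum_\chi\chi(b)f_\chi^{-w}$ equals
$$\prod_{l\equiv1\bmod p}\bigl(1+c_l(b)l^{-w}\bigr),$$
where $l$ is prime and $c_l(b)$ is the sum of $\chi(b)$ over the $p-1$ characters of order $p$ modulo $l$. Let $\varphi_b$ be the Hecke character of $\Q(\zeta_p)$ given by the power residue symbol $(b/\,\cdot\,)_p$. If $l\nmid b$, then $c_l(b)$ is the sum of $\varphi_b$ over the primes above $l$. The primes above $l\not\equiv0,1\bmod p$ have norm at least $l^2$. Hence the series is $L(w,\varphi_b)$ times a function that is holomorphic and $\ll b$ for $\re w\geq3/4$.

For $b=1$ this $L$-function is the zeta function of $\Q(\zeta_p)$. A divisor $b>1$ of $m^{p-1}$ is not a $p$th power in $\Q(\zeta_p)$, so in that case the $L$-function is entire, with conductor $\ll b^{p-1}$. We apply Mellin inversion, move the contour to $\re w=3/4$ and use the convexity bound. This gives $S_1\ll Z$ and $S_b\ll Z^{3/4}b^{O(1)}$ for $b>1$, and (\ref{fixed m}) follows.

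Suppose now that $Y\leq2Z^{2p}$, and put $y=Y^{\epsilon}$ with a small $\epsilon=\epsilon(p)>0$. The function $n_K$ is multiplicative and is at most the $p$-fold divisor function. By \cite[Theorem 01]{HT} and Mertens' estimates,
$$\sum_{a\leq Y}n_K(a)\ll\frac{Y}{\log Y}\sum_{a\leq Y}\frac{n_K(a)}{a}\ll\frac{Y}{\log Y}\prod_{q\leq y}\Bigl(1+\frac{n_K(q)}{q}\Bigr).$$
Expand the product as a sum of $n_K(m)/m$ over squarefree $m$. With these weights the mean of $\log m$ is at most $p\sum_{q\leq y}(\log q)/q\leq2p\log y$. So the terms with $m\leq y^{4p}$ make up at least half of the sum. If $\epsilon$ is small, then $m^c\ll Z^{1/4}$ for these $m$. Summing over $K$ with (\ref{fixed m}) gives the bound
$$\ll\frac{Y}{\log Y}\sum_{m\leq y^{4p}}\frac Zm\ll YZ.$$

Suppose next that $Y>2Y_0$, where $Y_0=Z^{2p}$. Fix a smooth $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The convexity bound for $\zeta_K$ gives
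$$\sum_an_K(a)\phi(a/Y')=c_KY'+O\bigl(f^p\sqrt{Y'}\bigr)\qquad(Y'\geq1),$$
with $c_K$ independent of $Y'$. Comparing $Y'=Y$ with $Y'=Y_0$, we get
$$\frac1Y\sum_{a\leq Y}n_K(a)\leq\frac1{Y_0}\sum_{a\leq2Y_0}n_K(a)+O(1).$$
There are $\ll Z$ fields by (\ref{fixed m}) with $m=1$, so this case follows from the previous one.

The bound for cells follows from (\ref{boxes}) on summing over dyadic ranges of $a$.
\end{proof}

For $p=3$ we set aside the numbers $\alpha$ with $H(z(\alpha))\leq X$, and call them \emph{special}. For $p\geq5$ no number is special.

\begin{lemma}\label{cell}
If a cell $(K,\fa,B)$ contains a number $\alpha\in\cC_p$ that is not special, then $f\ll X$ and
$$\#(\fa\cap B)\ll Xf^{-(p-1)/2}+(X/f)^{1-1/p}.$$
\end{lemma}

\begin{proof}
The second assertion implies the first. Let $\lambda_1\leq\dots\leq\lambda_p$ be the successive minima of $\fa$ with respect to $B$, so that $\#(\fa\cap B)\ll\prod_i\max(1,\lambda_i^{-1})$. Since $1$ and $\alpha$ lie in $\fa\cap B$, we have $\lambda_2\leq1$. The covolume of $\fa$ is $f^{(p-1)/2}/a$. If $\lambda_p\leq1$, then Minkowski's second theorem gives $\#(\fa\cap B)\ll Xf^{-(p-1)/2}$. So assume that $\lambda_p>1$. Then
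\begin{equation}\label{minima}
\#(\fa\cap B)\ll\lambda_1^{-1}\lambda_2^{-(p-2)}.
\end{equation}
Choose $u\in\fa\cap\lambda_1B$ and $v\in\fa\cap\lambda_2B$ linearly independent over $\Q$, and define $[i,j]$ as in Lemma \ref{bracket}. Note that $|[i,j]|\leq2\lambda_1\lambda_2T_iT_j$ and $\prod_i\sigma^i\fa=a^{-1}\cO_K$.

\emph{The case $p=3$.} Since $\lambda_3>1$, the pairs $1,\alpha$ and $u,v$ span the same plane over $\Q$. Hence $\alpha_j-\alpha_i$ is a fixed rational multiple of $[i,j]$, and $z(\alpha)$ is a root of the non-zero polynomial
$$a^2\sum_i[i+1,i+2]^2(x-\alpha_i)^2=\Tr\bigl(a^2[1,2]^2(x-\alpha)^2\bigr).$$
By Lemma \ref{bracket} and (\ref{trace}) its coefficients lie in $f_0\Z$. They are $\ll X^2(\lambda_1\lambda_2)^2$. Therefore
$$X<H(z(\alpha))\ll X^2(\lambda_1\lambda_2)^2/f.$$
This gives $f\ll X$, and (\ref{minima}) is $\ll(X/f)^{1/2}\ll(X/f)^{2/3}$.

\emph{The case $p\geq5$.} The number $\beta=v/u$ has $p$ distinct conjugates. For $j\neq0$ put
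$$y_i=\frac1{x-\beta_i},\qquad G_j(x)=\sum_iy_iy_{i+j}.$$
We claim that the rational functions $G_j$ are not all equal. If they were, the residue
$$c_i=\frac1{\beta_i-\beta_{i+j}}+\frac1{\beta_i-\beta_{i-j}}$$
of $G_j$ at $\beta_i$ would not depend on $j$. The M\"obius map $\tau_i$ defined by $(\beta_i-\tau_ix)^{-1}=c_i-(\beta_i-x)^{-1}$ would then send $\beta_{i+j}$ to $\beta_{i-j}$ for all $j$. So $\tau=\tau_1\tau_0\in\mathrm{PGL}_2(K)$ would send $\beta_i$ to $\beta_{i+2}$ for all $i$. A M\"obius map is determined by three values, so $\tau$ would have order $p$ and be fixed by $\sigma$. Its invariant $\mathrm{tr}^2/\det$ would be rational and equal to $2+\zeta+\zeta^{-1}$ for a primitive $p$th root of unity $\zeta$. This is impossible for $p\geq5$, and the claim follows.

Choose $j,k\neq0$ with $G_j\neq G_k$. As $G_{-j}=G_j$, the indices $0,j,k,j+k$ are distinct. We have
$$2(G_j-G_k)=\sum_i(y_i-y_{i+j+k})(y_{i+j}-y_{i+k}),\qquad y_m-y_n=\frac{-[m,n]}{(u_mx-v_m)(u_nx-v_n)}.$$
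Hence
$$2a(G_j-G_k)\prod_i(u_ix-v_i)=\Tr\Bigl(a\,[0,j+k]\,[j,k]\prod_{i\notin\{0,j,k,j+k\}}(u_ix-v_i)\Bigr).$$
This polynomial is non-zero. By Lemma \ref{bracket} and (\ref{trace}) its coefficients lie in $f_0\Z$, and they are $\ll X\lambda_1^2\lambda_2^{p-2}$. Thus $\lambda_1^{-2}\lambda_2^{-(p-2)}\ll X/f$. Since $\lambda_1\leq\lambda_2$,
$$\lambda_1^{-1}\lambda_2^{-(p-2)}\leq\bigl(\lambda_1^{-2}\lambda_2^{-(p-2)}\bigr)^{1-1/p}\ll(X/f)^{1-1/p}.\qedhere$$
\end{proof}

\begin{theorem}\label{count}
For $X\geq2$ we have $\#\{\alpha\in\cC_p:H(\alpha)\leq X\}\ll X^2(\log X)^{\delta_p}$.
\end{theorem}

\begin{proof}
We may count by $M(\alpha)$ in place of $H(\alpha)$. Let $Z$ run over powers of two. By Lemmas \ref{ideals} and \ref{cell}, the numbers that are not special contribute
$$\ll\sum_{Z\ll X}XZ\Bigl(XZ^{-(p-1)/2}+(X/Z)^{1-1/p}\Bigr)\ll X^2(\log X)^{\delta_p}.$$
A plane lattice of covolume $c$ has $\ll1+X^2/c$ primitive vectors of length $\ll X$. So by Lemma \ref{pencil} the special numbers, which occur only for $p=3$, contribute
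$$\ll\sum_{H(z)\leq X}\bigl(1+X^2H(z)^{-2}\bigr)\ll X^2\log X.\qedhere$$
\end{proof}

\section{Ubiquitous systems}\label{ubiquity}

For the divergence case we use the ubiquity theory of Beresnevich, Dickinson and Velani. Throughout this section $\Omega$ is a compact interval with $0<|\Omega|\leq1$, where $|\cdot|$ denotes Lebesgue measure. Implied constants may depend on $\Omega$, but not on the subinterval $I\subseteq\Omega$.

\begin{definition}[Local ubiquity]
Let $\mathcal{R}\subset\Omega$ carry a weight $\beta:\mathcal{R}\to\N$ that takes each value finitely often. Let $k\geq2$ be an integer and let $\rho$ be a positive function tending to zero. The system $(\mathcal{R},\beta)$ is \emph{locally ubiquitous relative to} $(\rho,k)$ if there is $\kappa>0$ such that
$$\Bigl|I\cap\bigcup_{k^{t-1}<\beta(\alpha)\leq k^t}B\bigl(\alpha,\rho(k^t)\bigr)\Bigr|\geq\kappa|I|$$
for every interval $I\subseteq\Omega$ and all $t\geq t_0(I)$.
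\end{definition}

\begin{theorem}[\cite{BDV,BV}]\label{BDV}
Let $(\mathcal{R},\beta)$ be locally ubiquitous relative to $(\rho,k)$, and suppose that $\limsup_t\rho(k^{t+1})/\rho(k^t)<1$. Let $\psi$ decrease to zero, let $0<s\leq1$, and suppose that
$$\sum_t\psi(k^t)^s/\rho(k^t)=\infty.$$
Then the set of $\xi\in\Omega$ with $|\xi-\alpha|<\psi(\beta(\alpha))$ for infinitely many $\alpha\in\mathcal{R}$ has $\cH^s$-measure $\cH^s(\Omega)$.
\end{theorem}

The rest of this section proves the following.

\begin{proposition}\label{prop}
There are $C\geq1$ and $\kappa>0$ with the following property. For every interval $I\subseteq\Omega$ and all $X\geq X_0(I)$, the set of $x\in I$ for which some $\alpha\in\cC_p$ satisfies
$$C^{-1}X\leq H(\alpha)\leq CX,\qquad|x-\alpha|\leq CX^{-2}(\log X)^{-\delta_p}$$
has measure at least $\kappa|I|$.
\end{proposition}

\subsection*{Degree at least five}

Here one field suffices. We apply Minkowski's theorem in that field, as in \cite[Chapter VIII]{Sc}, and discard the solutions of small height by counting. This is the usual route to ubiquity; see for instance \cite{BDV} or \cite[Section 4]{Al}.

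\begin{proof}[Proof of Proposition \ref{prop} for $p\geq5$]
Fix a cyclic field $K$ of degree $p$ and discriminant $D$. Let $\mathcal{M}$ be the set of $u\in\cO_K$ with $|u_i|\leq1$ for all $i\neq0$. Taking norms shows that its non-zero elements have $|u|\geq1$, and that distinct elements are at least $2^{1-p}$ apart.

Let $x\in I$ and $X>D$. The lattice $\cO_K^2$ has covolume $D$, so Minkowski's theorem gives $u,v\in\mathcal{M}$, not both zero, with
$$|u|\leq X,\qquad|ux-v|\leq D/X.$$
Here $u\neq0$, since otherwise $0<|v|<1$. Put $\alpha=v/u$, and consider its relative height
$$H_K(\alpha)=\frac{\prod_i\max(|u_i|,|v_i|)}{N(u\cO_K+v\cO_K)}\ll X.$$
It equals $M(\alpha)$ if $\alpha\notin\Q$, and $H(\alpha)^p$ if $\alpha\in\Q$.

For given $u$ there are $\ll|u||I|+1$ possible $v$, and each pair accounts for a set of $x$ of measure $\ll(X|u|)^{-1}$. So the $x$ that have a solution with $|u|\leq\epsilon X$ form a set of measure $\ll\epsilon|I|+X^{-1}\log X$. Fix $\epsilon$, independently of $I$, so that this measure is at most $|I|/4$ for large $X$. For all other $x$ we have $|x-\alpha|\leq D\epsilon^{-1}X^{-2}$.

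There are $\ll X^{2/p}$ possible rational $\alpha$, and they account for measure $o(1)$. By Liouville's inequality, the $\alpha\in K$ with $H_K(\alpha)\leq\epsilon'X$ are at least $2^{-p}(\epsilon'X)^{-2}$ apart. They therefore account for measure $\ll\epsilon'^2\epsilon^{-1}|I|+o(1)$. If $\epsilon'$ is small and $X$ is large, a set of measure at least $|I|/2$ remains. On it $\alpha\in\cC_p$ and $H(\alpha)\asymp X$.
\end{proof}

\subsection*{Degree three}

Let $\cX=\SL_2(\R)/\SL_2(\Z)$ be the space of unimodular plane lattices, with its invariant probability measure. The group $\SL_2(\R)$ acts diagonally on $\cX^2$, and we give $\cX^2$ the metric induced by a right invariant Riemannian metric on $\SL_2(\R)^2$. Put
$$\sa(t)=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\qquad\su(\theta)=\begin{pmatrix}1&\theta\\0&1\end{pmatrix}.$$
We need the following theorem only for base points in a fixed compact set.

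\begin{theorem}[{\cite[Theorem 1.1]{LMW}}]\label{LMW}
There are $A\geq1$, $\kappa_1>0$ and a Sobolev norm $\mathcal{S}$ with the following property. Let $\cK\subset\cX$ be compact, and let $w\in\cK^2$, $R\geq R_0(\cK)$ and $T\geq R^A$. Then at least one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] For all $\Phi\in C_c^\infty(\cX^2)$,
$$\Bigl|\int_0^1\Phi\bigl(\sa(T)\su(\theta)w\bigr)\,d\theta-\int_{\cX^2}\Phi\Bigr|\leq\mathcal{S}(\Phi)R^{-\kappa_1}.$$
\item[\textup{(b)}] The point $w$ is within $R^A(\log T)^AT^{-1}$ of a point whose $\SL_2(\R)$-orbit is periodic and has volume at most $R$.
\end{enumerate}
\end{theorem}

The periodic orbits are the Hecke correspondences. Indeed, if $(\Lambda,\Lambda')$ has a periodic orbit, then the stabilizers of $\Lambda$ and $\Lambda'$ are commensurable. Hence for some $m\in\N$ the lattice $\sqrt m\,\Lambda$ is a sublattice of $\Lambda'$ with cyclic quotient of order $m$. The stabilizer of the pair is then conjugate to $\Gamma_0(m)$, so the orbit has volume $\gg m$.

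Let $X$ be large, and put
$$\gamma=10^{-3},\qquad\Delta=X^{-1-\gamma},\qquad T=X^2\Delta=X^{1-\gamma},\qquad R=X^{\gamma/A}.$$
Let $\eta\in(0,\gamma]$ be an absolute constant, to be fixed below. We use the pencils indexed by
$$\cZ=\{z\in\Q(\sqrt{-3}):\re z\in\Omega,\ 3\leq\im z\leq4,\ H(z)\leq X^\eta\}.$$
By Lemma \ref{pencil} we have $\#\cZ\ll X^{2\eta}$.

For $z\in\cZ$ define real polynomials $U_z,V_z$ by $\bigl(i(x-z)\bigr)^3=U_z(x)+iV_z(x)$. They have degrees $2$ and $3$, they form a basis of $\Pi_z$, and $aU_z+bV_z$ has height $\asymp|a|+|b|$. Put
$$r_z(x)=\frac{V_z(x)}{U_z(x)}=\tan\Bigl(3\arctan\frac{x-\re z}{\im z}\Bigr).$$
On the $\tfrac12$-neighbourhood of $\Omega$ we have
$$U_z\asymp1,\qquad r_z'\asymp1,\qquad|r_z|+|r_z''|\ll1.$$
By Lemma \ref{pencil}, the lattice
$$L_z=\{(a,b)\in\R^2:aU_z+bV_z\in\Z[x]\}$$
has covolume $c_z\asymp H(z)^2$. Its non-zero vectors have length $\gg1$. So $\Lambda_z=c_z^{-1/2}L_z$ belongs to $\cX$, and its non-zero vectors have length $\gg X^{-\eta}$.

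By M\"obius inversion in the Eisenstein integers, the number of reduced fractions $\mu/\nu$ in the rectangle $\Omega+i[3,4]$ with $|\nu|^2\leq Y$ is asymptotic to a positive multiple of $Y^2$. For these fractions $H(\mu/\nu)\asymp|\nu|^2$. Put $\epsilon_z=(c_z\log X)^{-1}$. Partial summation gives, for large $X$,
\begin{equation}\label{mass}
\sum_{z\in\cZ}\epsilon_z\asymp\eta.
\end{equation}

Place $\lfloor|I|/\Delta\rfloor$ disjoint \emph{windows} $J=[x_J,x_J+\Delta)$ in the closure of $I$. For each window and each $z\in\cZ$ define
$$w_{z,J}=\sa\Bigl(\frac1{\Delta r_z'(x_J)}\Bigr)\su\bigl(r_z(x_J)\bigr)\Lambda_z\in\cX.$$

\begin{lemma}\label{good}
There is a compact set $\cK\subset\cX$, independent of $I$, such that for $X\geq X_0(I)$ and every $z\in\cZ$ the windows with $w_{z,J}\in\cK$ have total length at least $|I|/2$.
\end{lemma}

\begin{proof}
Let $\cK$ consist of the lattices with no non-zero vector shorter than $\epsilon$, where $0<\epsilon<1$. If $w_{z,J}\notin\cK$, there is a primitive $(v_1,v_2)\in\Lambda_z$ with
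$$|v_2|\ll\epsilon\Delta^{-1/2},\qquad|v_1+r_z(x)v_2|\ll\epsilon\Delta^{1/2}$$
at $x=x_J$, and hence for all $x\in J$. Since the vector has length $\gg X^{-\eta}$, we must have $|v_2|\gg X^{-\eta}$.

Distinct slopes $v_1/v_2$ with $Y\leq|v_2|\leq2Y$ are at least $(2Y)^{-2}$ apart. So for $Y\ll\Delta^{-1/2}$ only $\ll|I|Y^2+1$ of them occur, and each accounts for a set of $x$ of measure $\ll\epsilon\Delta^{1/2}/Y$. Summing over dyadic $Y$, the windows with $w_{z,J}\notin\cK$ have total length $\ll\epsilon^2|I|+\Delta^{1/2}X^\eta$. It remains to take $\epsilon$ small.
\end{proof}

Fix this $\cK$, and call $J$ \emph{good for} $z$ if $w_{z,J}\in\cK$. The next lemma is the source of independence between different pencils.

\begin{lemma}\label{hecke}
Let $z_1\neq z_2$ lie in $\cZ$, and let $X$ be large. The windows $J$ for which $(w_{z_1,J},w_{z_2,J})$ satisfies \textup{(b)} of Theorem \ref{LMW} have total length $\ll X^{-1/20}$.
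\end{lemma}

\begin{proof}
Abbreviate the index $z_j$ to $j$, and let $J$ be such a window. The distance in (b) is $\ll X^{3\gamma-1}$. By the description of the periodic orbits, there are an integer $1\leq m\ll R$ and a matrix
$$g=\sqrt m\,\bigl(\mathrm{Id}+O(X^{3\gamma-1})\bigr)\quad\text{with}\quad g\,w_{1,J}\subseteq w_{2,J}.$$
Put $t_j=(\Delta r_j'(x_J))^{-1}\asymp\Delta^{-1}$ and
$$g'=\sa(t_2)^{-1}g\,\sa(t_1),\qquad M=\su(-r_2(x_J))\,g'\,\su(r_1(x_J)).$$
Then $M$ is invertible and $M\Lambda_1\subseteq\Lambda_2$. The diagonal entries of $g'$ are $\ll\sqrt m\ll X^\gamma$. Its lower left entry is $\ll\sqrt m\,X^{3\gamma-1}\Delta^{-1}\ll X^{5\gamma}$, and its upper right entry is $\ll\Delta$. In particular $\|M\|\ll X^{5\gamma}$.

The lattice $\Lambda_1$ has a basis of vectors of length $\ll X^\eta$. So every non-zero matrix that maps $\Lambda_1$ into $\Lambda_2$ has norm $\gg X^{-2\eta}$. These matrices form a lattice of rank four. Hence, as $J$ varies, only $\ll X^{20\gamma+8\eta}$ different $M$ occur.

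Write $M=(m_{jk})$. The upper right entry of $\su(r_2(x))M\su(-r_1(x))$ is
$$h_M(x)=m_{12}+m_{22}r_2(x)-m_{11}r_1(x)-m_{21}r_1(x)r_2(x).$$
We have $|h_M(x_J)|\ll\Delta$ and $|h_M'|\ll\|M\|$. Therefore $|h_M|\ll X^{5\gamma}\Delta=X^{4\gamma-1}$ on $J$.

The function $h_M$ does not vanish identically. If it did, $r_2$ would be a M\"obius transform of $r_1$, and the two would have the same critical points on the Riemann sphere. But $r_j$ is a M\"obius transform of $\bigl((x-z_j)/(x-\bar z_j)\bigr)^3$, whose critical points are $z_j$ and $\bar z_j$.

For a vector $v=(v_1,v_2)$ put $e_j(v)=v_1+r_jv_2$. If $v\in\Lambda_j$, then $c_j^{1/2}U_je_j(v)\in\Z[x]$. Let $v,v'$ be a positively oriented basis of $\Lambda_1$. Then $(-r_1,1)=e_1(v)v'-e_1(v')v$, and so
$$h_M=e_1(v)\,e_2(Mv')-e_1(v')\,e_2(Mv).$$
Thus $P_M=(c_1c_2)^{1/2}U_1U_2h_M$ is a non-zero integer polynomial of degree at most $6$. On $J$ it is $\ll X^{2\eta+4\gamma-1}$, and hence at most $X^{-1/2}$ in absolute value. So every point of $J$ lies within $X^{-1/12}$ of a complex root of $P_M$. The windows in question therefore have total length
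$$\ll X^{20\gamma+8\eta-1/12}\leq X^{-1/20}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} for $p=3$]
Fix a smooth $F:\R^2\to[0,1]$ that is supported in $[-1,1]\times[1,2]$ and equals $1$ on $[-\frac12,\frac12]\times[\frac54,\frac74]$. For $z\in\cZ$ and $\Lambda\in\cX$ put
$$\Phi_z(\Lambda)=\sum_{v\in\Lambda\text{ primitive}}F\bigl(c_z^{1/2}v_1\log X,\ c_z^{1/2}v_2\bigr).$$
Two vectors that contribute to the sum have determinant at most $4\epsilon_z<1$ in absolute value, so they are equal. Hence $0\leq\Phi_z\leq1$. Siegel's mean value formula gives $\int_\cX\Phi_z\ll\epsilon_z$. The function $\Phi_z$ is smooth, it is supported on lattices whose shortest vector is $\gg X^{-\eta}$, and its Lie derivatives of order $j$ are $\ll_j(\log X)^j$. So for large $X$,
\begin{equation}\label{sobolev}
\mathcal{S}(\Phi_{z_1}\otimes\Phi_{z_2})\ll X^{A'\eta}
\end{equation}
with an absolute constant $A'$. We now fix $\eta\in(0,\gamma]$ so small that $(A'+4)\eta<\kappa_1\gamma/A$.

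For $x=x_J+\theta\Delta$ in a window $J$, define
$$N(x)=\sum_{z:\ J\text{ good for }z}\Phi_z\bigl(\sa(T)\su(\theta)w_{z,J}\bigr),$$
and put $N=0$ outside the windows. We estimate the first two moments of $N$.

Let $J$ be good for $z$, and put $Y=(T/c_z)^{1/2}$. Then $Y\to\infty$ with $X$, uniformly in $z$. Since $w_{z,J}\in\cK$, this lattice has $\gg Y^2$ primitive vectors with
$$\tfrac54Y\leq v_2\leq\tfrac74Y,\qquad\tfrac14\leq-v_1/v_2\leq\tfrac34.$$
The matrix $\sa(T)\su(\theta)$ sends such a vector to $\bigl(T^{1/2}(v_1+\theta v_2),T^{-1/2}v_2\bigr)$. The corresponding term of $\Phi_z$ therefore equals $1$ on an interval of $\theta\in[0,1]$ of length $\gg(T\log X)^{-1}$. Hence the integral of $\Phi_z(\sa(T)\su(\theta)w_{z,J})$ over $[0,1]$ is $\gg Y^2(T\log X)^{-1}=\epsilon_z$. By Lemma \ref{good} and (\ref{mass}),
\begin{equation}\label{first}
\int_IN\geq b_1|I|
\end{equation}
with $b_1>0$ independent of $I$.

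In $\int_IN^2$ the diagonal terms contribute at most $\int_IN$. Let $z_1\neq z_2$, and let $J$ be good for both. Apply Theorem \ref{LMW} to the point $(w_{z_1,J},w_{z_2,J})\in\cK^2$ and the function $\Phi_{z_1}\otimes\Phi_{z_2}$. In case (a) we use (\ref{sobolev}). In case (b) we bound the integrand by $1$ and use Lemma \ref{hecke}. Summing over $J$, the pair $z_1,z_2$ contributes
$$\ll\epsilon_{z_1}\epsilon_{z_2}|I|+X^{A'\eta-\kappa_1\gamma/A}+X^{-1/20}.$$
There are $\ll X^{4\eta}$ pairs, so the last two terms sum to $o(1)$. By (\ref{mass}), for $X\geq X_0(I)$,
\begin{equation}\label{second}
\int_IN^2\leq\int_IN+b_2|I|
\end{equation}
with $b_2$ independent of $I$. From (\ref{first}), (\ref{second}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{support}
|\{x\in I:N(x)>0\}|\geq\frac{b_1^2}{b_1+b_2}\,|I|.
\end{equation}

Suppose that $N(x)>0$, where $x=x_J+\theta\Delta$. Note that
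$$\sa(T)\su(\theta)w_{z,J}=\sa\bigl(X^2/r_z'(x_J)\bigr)\su(\tilde r)\Lambda_z,\qquad\tilde r=r_z(x_J)+\theta\Delta r_z'(x_J)=r_z(x)+O(X^{-2-2\gamma}).$$
So for some $z\in\cZ$ there is a primitive $(a,b)\in L_z$ with $b\asymp X$ and $|a+\tilde rb|\ll(X\log X)^{-1}$. It follows that
$$|r_z(x)+a/b|\ll X^{-2}(\log X)^{-1}.$$
The polynomial $P=aU_z+bV_z$ is a primitive integer cubic of height $\asymp X$. Since $r_z'\asymp1$, it has a root $\alpha$ with $|x-\alpha|\ll X^{-2}(\log X)^{-1}$. By Lemma \ref{pencil} its discriminant is a non-zero square. If $P$ is irreducible, then $\alpha\in\cC_3$ and $H(\alpha)\asymp X$, as required.

If $P$ is reducible, the square discriminant forces all three roots to be rational. One of them then has height $\ll X^{1/3}$. As $U_z$ and $V_z$ have no common real zero, this root and $z$ determine $P$ up to sign. So there are $\ll X^{2/3+2\eta}$ reducible $P$, and they account for a set of $x$ of measure $o(1)$. The proposition now follows from (\ref{support}).
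\end{proof}

\section{Proof of main theorems}

\begin{proof}
It suffices to prove Theorem \ref{jarnik}. Since $\psi$ is decreasing, for every integer $k\geq2$ the series in that theorem converges if and only if
\begin{equation}\label{condensed}
\sum_{t\geq1}k^{2t}\,t^{\delta_p}\,\psi(k^t)^s
\end{equation}
converges.

Suppose that the series converges. For every $t_0$, the set $W_p(\psi)$ is covered by the intervals $B(\alpha,\psi(2^t))$ with $t\geq t_0$, $\alpha\in\cC_p$ and $2^t\leq H(\alpha)<2^{t+1}$. By Theorem \ref{count}, the sum of the $s$th powers of their lengths is
$$\ll\sum_{t\geq t_0}2^{2t}\,t^{\delta_p}\,\psi(2^t)^s.$$
This tends to zero as $t_0\to\infty$, so $\cH^s(W_p(\psi))=0$.

Suppose that the series diverges. If $\psi$ does not tend to zero, replace it by $\min(\psi(H),1/H)$; the series still diverges. Let $\Omega$ be any compact interval with $0<|\Omega|\leq1$, and put $\mathcal{R}=\cC_p\cap\Omega$ and $\beta=H$. With $C$ as in Proposition \ref{prop}, choose an integer $k>C^2$ and put
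$$\rho(H)=2C^3H^{-2}(\log 2H)^{-\delta_p}.$$
Given a subinterval of $\Omega$, apply Proposition \ref{prop} to its middle half with $X=k^t/C$. For large $t$ the resulting numbers $\alpha$ lie in $\Omega$ and satisfy $k^{t-1}<H(\alpha)\leq k^t$ and $|x-\alpha|<\rho(k^t)$. Hence $(\mathcal{R},\beta)$ is locally ubiquitous relative to $(\rho,k)$.

We have $\rho(k^{t+1})\leq k^{-2}\rho(k^t)$, and $\sum_t\psi(k^t)^s/\rho(k^t)$ diverges together with (\ref{condensed}). Theorem \ref{BDV} gives $\cH^s(W_p(\psi)\cap\Omega)=\cH^s(\Omega)$. As $\Omega$ was arbitrary, the same holds for every interval of positive length.
\end{proof}

\end{document}
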